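\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\kp}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rT}{{\mathrm T}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Boundary and backward Harnack inequalities]{Boundary and backward Harnack inequalities for parabolic integro-differential operators, uniform in the order}
\author{Claude}
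\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we study parabolic integro-differential equations in nondivergence form with measurable kernels, near a rough and possibly moving boundary. We prove a boundary Harnack inequality and a backward Harnack inequality whose constants stay bounded as the order $\sigma$ tends to $2$. They hold in all parabolic Lipschitz domains, and more generally under interior corkscrew and chain conditions. The quotient of two solutions is H\"older continuous under the corkscrew condition alone. This last estimate is uniform in $\sigma$ when the Lipschitz constant is small, while in a narrow cone no uniform modulus of continuity exists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

In this paper, we carry the boundary Harnack theory of second order parabolic equations in nondivergence form \cite{G,FSY} over to integro-differential equations of order $\sm<2$. The interior estimates for these equations are uniform as $\sm\to2$ \cite{CS,KL,CD,SS}. We ask which of the boundary estimates share this property in Lipschitz domains. The answer is that the comparison of two solutions and the backward Harnack inequality always do. The continuity of the quotient does so in flat Lipschitz domains, but not in all Lipschitz domains.

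\subsection{Operators}
Fix $0<\lambda\le\Lambda$ and $\sm_0\in(0,1]$. Let $\sm\in[\sm_0,2)$, and put
$$\vt=2-\sm,\qquad \Delta_yw(x,t)=w(x+y,t)+w(x-y,t)-2w(x,t).$$
The linear operators under consideration are
$$\cL w(x,t)=\vt\int_{\R^n}\Delta_yw(x,t)\,\frac{k(x,t,y)}{|y|^{n+\sm}}\,dy,\qquad \lambda\le k\le\Lambda,$$
where $k$ is only measurable. They enter through the extremal operators of \cite{CS},
$$\cM^-w=\vt\int_{\R^n}\frac{\lambda(\Delta_yw)^+-\Lambda(\Delta_yw)^-}{|y|^{n+\sm}}\,dy,\qquad\cM^+w=-\cM^-(-w).$$
We write $\cP^\pm w=w_t-\cM^\pm w$. Sub- and supersolutions are always bounded and continuous on $\R^n\times(-\infty,0]$.

\subsection{Main equation}\label{sec-main}
Points are written $z=(x,t)$, $z_i=(x_i,t_i)$, and so on. Let $Q_r(z)=B_r(x)\times(t-r^\sm,t]$ and $Q_r=Q_r(0)$. For an open set $\Om\subset\R^{n+1}$ put
$$d(z)=\sup\{r>0:Q_r(z)\subset\Om\}\quad\text{in }\Om,\qquad d=0\quad\text{outside }\Om.$$
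We call $(z_1,z_2)$ an \emph{$(\vep,r)$-pair} if $z_2\in Q_1$, $0<r\le2$, $0<\vep<1$ and
$$Q_{\vep r}(z_1)\subset\Om\cap Q_r(z_2),\qquad d(z_2)\ge\vep r,\qquad t_2-t_1\ge(\vep r)^\sm.$$

\begin{definition}\label{def-domain}
Let $M\ge2$.

$(a)$ $\Om$ satisfies the corkscrew condition if for all $z\in\Om\cap Q_1$ and $0<r\le2$ there is $\xi\in\R^n$ with $Q_r(\xi,t)\subset\Om\cap Q_{Mr}(z)$.

$(b)$ $\Om$ satisfies the chain condition if for each $\vep\in(0,1)$ there is $\ell=\ell(\vep)\in(0,\vep]$ with the following property. For every $(\vep,r)$-pair there is a piecewise affine curve $\gamma:[t_1,t_2]\to\R^n$ from $x_1$ to $x_2$ such that
$$|\gamma'|\le\ell^{-1}r^{1-\sm},\qquad B_{\ell r}(\gamma(t))\times\{t\}\subset\Om\cap Q_{Mr}(z_2)\quad(t_1\le t\le t_2).$$
\end{definition}

No thickness is required of the complement of $\Om$. The basic example is a parabolic Lipschitz domain
\begin{equation}\label{eq-lip}
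\Om=\{x_n>g(x',t)\},\qquad |g(x',t)-g(y',s)|\le L\bigl(|x'-y'|+|t-s|^{1/\sm}\bigr).
\end{equation}
It satisfies both conditions with $M=3L+5$ and with $\ell$ depending only on $\vep$ and $L$. For $(a)$, take $\xi=x+(2L+1)re_n$. For $(b)$, let $\rho=\vep r/(4L+4)$. Raise a ball of radius $\rho$ from $x_1$ to the level $x_2\cdot e_n+(3L+2)r$ in time $\rho^\sm/3$, move it horizontally, and lower it to $x_2$ in time $\rho^\sm/3$.

We fix the constants
$$\Theta=4^{1/\sm_0},\qquad\kp=(\Theta M)^{-1},\qquad R=\kp^{-3}.$$
For $F\ge0$, let $\cS(F)$ be the class of viscosity solutions of
\begin{equation}\label{eq-main}
\begin{cases}
\cP^-w\ge-\vt F\ \text{ and }\ \cP^+w\le\vt F&\text{in }\Om\cap Q_R,\\
w=0&\text{in }Q_R\setminus\Om.
\end{cases}
\end{equation}
We consider two functions $u,v$ such that
\begin{equation}\label{eq-pair}
v\ge0,\qquad v\in\cS(0),\qquad u-cv\in\cS(F)\ \text{ for every }c\in\R.
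\end{equation}
For instance, $u$ and $v$ may vanish on $Q_R\setminus\Om$ and be classical solutions of $v_t=\cL v$ and $|u_t-\cL u|\le\vt F$ in $\Om\cap Q_R$.

The positivity of $v$ is measured on a single cylinder $Q_\vep(z_*)\subset\Om\cap Q_1$. We set
\begin{equation}\label{eq-ref}
\fm=\inf_{Q_\vep(z_*)}v,\qquad\Om_\vep=\bigl\{z\in\Om:Q_\vep(z)\subset Q_1\cap\{t>t_*\}\bigr\},
\end{equation}
and assume $\fm>0$. With the norm $\|\cdot\|$ of Section \ref{sec-not}, our three estimates at $z\in\Om_\vep$ are
\begin{align*}
|u(z)|&\le C\,\frac{\|u\|+F}{\fm}\,v(z),\\
\sup_{Q_r(z)}v&\le C\Bigl(1+r^{c\vt}\,\frac{\|v\|}{\fm}\Bigr)\inf_{Q_r(z)\cap\{d\ge\dt r\}}v,\\
\osc_{\Om\cap Q_r(z)}\frac uv&\le C\,r^\alpha\,\frac{(\|u\|+F)\,\|v\|}{\fm^2}.
\end{align*}
For a fixed order, all three follow from the corkscrew condition. Under the chain condition as well, the constants $C,c$ of the first two do not depend on $\sm$ (Theorems \ref{thm-bh} and \ref{thm-back}). The second estimate has no time lag: it bounds later values by earlier ones. The third is uniform in $\sm$ for \eqref{eq-lip} with small $L$ (Theorem \ref{thm-holder}), and it is not uniform for large $L$ (Theorem \ref{thm-cone}).

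\subsection{Known results and Key Observations}
For second order parabolic equations in nondivergence form, the comparison theorem in Lipschitz cylinders goes back to Garofalo \cite{G}. The backward Harnack inequality and the H\"older continuity of quotients are due to Fabes, Safonov and Yuan \cite{FSY}; see \cite{FGS} for earlier work in divergence form. De Silva and Savin \cite{DS1,DS2} found short proofs of the comparison theorem. Recent boundary estimates in $C^1$ domains are in \cite{AT}.

For the fractional Laplacian, the boundary Harnack principle was proved by Bogdan \cite{B} in Lipschitz domains and extended to general open sets in \cite{SW,BKK}. Ros-Oton and Serra \cite{RS} treated elliptic equations in nondivergence form with measurable kernels. They obtained comparability in arbitrary open sets and H\"older quotients in Lipschitz domains, for a fixed order. Constants that are valid in arbitrary open sets cannot remain bounded as $\sm\to2$.

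Parabolic results in smoother domains can be found in \cite{FR,K}. The closest one to ours is by Figalli, Ros-Oton and Serra \cite{FRS}. They proved a boundary Harnack inequality in moving domains with an interior cone condition, for translation invariant linear operators of a fixed order $\sm\ge1$. The fixed order part of our results is an extension of \cite{RS,FRS}. As far as we know, the uniform estimates are new for measurable kernels, even for time independent solutions.

The following observations lead to the uniform bounds.

$\bullet$ In the iteration of \cite{DS1}, the negative part of a function is made to decay at a very fast geometric rate. Seen from a small scale, its nonlocal tail is then very large. However, each annulus also contains an interior ball on which the function is positive. Both contributions carry the factor $2-\sm$, and the positive one is larger, annulus by annulus (Lemma \ref{lem-pos}).

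$\bullet$ The argument of \cite{FSY} uses a short and wide slab, whose lateral boundary has negligible influence. With jumps this influence is not negligible. We show that the mass of $v$ far away was almost as large at slightly earlier times, so that it also bounds $v$ from below. The remaining contribution comes from near the lateral boundary. It is made small by choosing the width of the slab with a pigeonhole argument (Lemma \ref{lem-rec}).

\subsection{Outline of Paper}
Section \ref{sec-pre} records the interior H\"older estimate, which is the only regularity theorem used in proving the three estimates. In Section \ref{sec-pos}, we construct a moving barrier and show that almost positive supersolutions are nonnegative. Section \ref{sec-doub} compares the supremum of $v$ with its interior infimum at every scale. The main theorems and the counterexample are proved in Section \ref{sec-reg}.

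\subsection{Notations}\label{sec-not}
\begin{enumerate}
\item The corkscrew condition is always assumed. In \emph{Case I} we assume also that $\sm\le\sm_1$ for some $\sm_1<2$. In \emph{Case II} we assume instead the chain condition.
\item A constant is \emph{structural} if it depends only on $n,\lambda,\Lambda,\sm_0,M$, together with $\sm_1$ in Case I and the function $\ell$ in Case II. Unless other dependence is indicated, $C$ and $c$ are positive structural constants.
\item The tail of $w$ is
$$\rT(w;z,r)=\sup_{t-r^\sm<s\le t}r^\sm\int_{|y-x|>r}\frac{|w(y,s)|}{|y-x|^{n+\sm}}\,dy.$$
\item $\|w\|_{z,r}=\sup_{Q_r(z)}|w|+\rT(w;z,r)$, and $\|w\|=\|w\|_{0,R}$.
\item $\|w\|^*_{z,r}=\sup_{Q_r(z)}|w|+\vt\,\rT(w;z,r)$.
\item $D_r(z)=Q_r(z)\cap\{d\ge r/R\}$.
\end{enumerate}

\section{Preliminaries}\label{sec-pre}

\begin{definition}
We say that $\cP^-w\ge-F$ at $z_0$ if the following holds. Whenever a $C^2$ function $\varphi$ satisfies $\varphi\le w$ in some $Q_\rho(z_0)$ and $\varphi(z_0)=w(z_0)$, the function $\tilde\varphi$ equal to $\varphi$ in $Q_\rho(z_0)$ and to $w$ elsewhere satisfies $\cP^-\tilde\varphi(z_0)\ge-F$. The inequality $\cP^+w\le F$ means $\cP^-(-w)\ge-F$.
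\end{definition}

The function $s\mapsto\lambda s^+-\Lambda s^-$ is increasing and superadditive. This gives two rules, which we also use with signs reversed.

(V1) If $\cP^-w\ge-F$ at $z_0$, and $g$ is bounded, continuous and $C^2$ in some $Q_\rho(z_0)$, then $\cP^-(w-g)\ge-F-\cP^-g(z_0)$ at $z_0$. If $g=0$ in $Q_\rho(z_0)$, then
$$-\cP^-g(z_0)\ge2\vt\int_{\R^n}\frac{\lambda g^+(y,t_0)-\Lambda g^-(y,t_0)}{|y-x_0|^{n+\sm}}\,dy.$$

(V2) If $F\ge0$ and $\cP^+w\le F$ in $U\cap\{w>0\}$, then $\cP^+w^+\le F$ in $U$.

We shall use three elementary facts without comment. First, $z'\in Q_r(z)$ implies $Q_r(z')\subset Q_{\Theta r}(z)$, since $\Theta\ge4$ and $\Theta^\sm\ge4$. Second, if $Q_{r'}(z')\subset Q_r(z)$ and $|x'-x|\le r/2$, then $\|w\|_{z',r'}\le C\|w\|_{z,r}$, and likewise for $\|\cdot\|^*$. Third, the parabolic change of variables which maps $Q_r(z)\subset Q_1$ onto $Q_1$ preserves Definition \ref{def-domain}, and it maps $\cS(F)$ into $\cS(r^\sm F)$.

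\begin{thm}[\cite{KL,CD,SS}]\label{thm-int}
There are $\alpha_0,C>0$, depending only on $n,\lambda,\Lambda,\sm_0$, such that if $\cP^-w\ge-F$ and $\cP^+w\le F$ in $Q_r(z)$, then
$$\osc_{Q_\rho(z)}w\le C(\rho/r)^{\alpha_0}\bigl(\|w\|^*_{z,r}+r^\sm F\bigr),\qquad0<\rho\le r.$$
\end{thm}

The references state this with the global supremum of $|w|$; see in particular \cite[Section 7]{SS}. To get the form above, truncate $w$ at $\pm\sup_{Q_r(z)}|w|$ and use (V1) in $Q_{r/2}(z)$.

\begin{lemma}\label{lem-geo}
Let $z\in\Om$ and $Q_r(z)\subset Q_1$.

$(i)$ There is $\xi$ with $Q_{\kp r}(\xi,t)\subset Q_r(z)\cap\{d\ge\kp r\}$. The ball $B_{\kp r}(\xi)$ contains a ball of radius $\kp r/4$ which misses $B_{r/R}(x)$.

$(ii)$ There is a point $A_r(z)\in Q_{\kp r}(z)$ with $Q_{r/R}(A_r(z))\subset D_r(z)$ and with the following property. If $\vep\le1/R$, $z_2\in Q_{r/R}(z)$ and $d(z_2)\ge\vep r$, then $(A_r(z),z_2)$ is an $(\vep/\kp,\kp r)$-pair, and $Q_{M\kp r}(z_2)\subset Q_r(z)$.
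\end{lemma}

\begin{proof}
$(i)$ Take $\xi$ with $Q_{r/M}(\xi,t)\subset\Om\cap Q_r(z)$, and note that $r/M=\Theta\kp r$. For the small ball, move the center from $\xi$ by $3\kp r/4$ away from $x$.

$(ii)$ Let $\rho=\kp^2r$. Take $\xi$ with $Q_\rho(\xi,t)\subset\Om\cap Q_{\kp r/\Theta}(z)$, and put $A_r(z)=(\xi,t-\rho^\sm/2)$. The assertions follow from $r/R\le\rho/4$, $(r/R)^\sm\le\rho^\sm/4$ and $M\kp=1/\Theta$.
\end{proof}

\section{Propagation of Positivity}\label{sec-pos}

\subsection{Special functions}
Our barrier is a bump which moves along a curve. It also collects the mass of the supersolution outside its support.

\begin{lemma}\label{lem-bar}
Let $\phi(x)=(1-|x|^2)_+^4$, and let $\gamma:[0,\tau]\to\R^n$ be a piecewise affine curve with $|\gamma'|\le B$. Suppose that $V\ge0$ in $\R^n\times[0,\tau]$ and that $\cP^-V\ge0$ in the tube $\{|x-\gamma(t)|<1,\ 0<t\le\tau\}$. Let $a,b\ge0$ satisfy
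$$V(\cdot,0)\ge a\,\phi(\cdot-\gamma(0)),\qquad\vt\int_{|y-\gamma(t)|>1}\frac{V(y,t)\,dy}{|y-\gamma(t)|^{n+\sm}}\ge b\quad(0<t\le\tau).$$
Then, with $c_0=2^{-n-1}\lambda$ and $C_B=C(n,\lambda,\Lambda,\sm_0,B)$,
$$V(x,t)\ge e^{-C_Bt}(a+c_0bt)\,\phi(x-\gamma(t)),\qquad0\le t\le\tau.$$
If $\sm\ge7/4$, the same holds for $\phi(x)=(1-|x|^2)_+^{5/4}$.
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{eq-phi}
\cM^-\phi\ge B|\nabla\phi|-C_B\phi\quad\text{in }B_1.
\end{equation}
Let $s=1-|x|^2>0$ and $g(s)=s_+^4$, so that $\phi(x\pm y)=g(s-|y|^2\mp2x\cdot y)$. Since $g''$ is convex, $g(s'+h)+g(s'-h)\ge2g(s')+g''(s')h^2$ for all $s',h$. Hence
$$\Delta_y\phi(x)\ge48(s-|y|^2)_+^2(x\cdot y)^2-8s^3\min\{|y|^2,s\}.$$
Integration gives $\cM^-\phi\ge s^{3-\sm/2}(c|x|^2-Cs)$. As $|\nabla\phi|\le8s^3$ and $\sm\ge\sm_0$, this exceeds $B|\nabla\phi|$ for $s$ below a threshold independent of $\sm$. Above that threshold, \eqref{eq-phi} holds once $C_B$ is large.

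For $g(s)=s_+^{5/4}$, use the convexity of $g$ for all $y$. For $|y|\le s/8$, use also $g''\ge cs^{-3/4}$ on $[s/2,2s]$. This gives $\cM^-\phi\ge c|x|^2s^{5/4-\sm}-Cs^{1/4}$, and \eqref{eq-phi} follows again when $\sm\ge7/4$.

Let $\psi$ be the asserted lower bound. By \eqref{eq-phi}, $\cP^-\psi\le c_0b$ in the tube, where time derivatives are taken from the left. Suppose that $V-\psi+\eta t$ has a negative minimum for some $\eta>0$. It is attained at a point $z_0$ of the tube. At time $t_0$, the excess of $V-\psi$ over its minimum is nonnegative, and it is at least $V$ outside $B_1(\gamma(t_0))$. There we have $|y-x_0|\le2|y-\gamma(t_0)|$. Testing $V$ with $\psi-\eta t$ plus a constant therefore gives
$$0\le\cP^-\psi(z_0)-\eta-c_0b<0,$$
a contradiction. Now let $\eta\to0$.
\end{proof}

\subsection{Key Lemmas}
The next lemma is the only place where Cases I and II require different proofs.

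\begin{lemma}\label{lem-chain}
Let $(z_1,z_2)$ be an $(\vep,r)$-pair. Suppose that $V\ge0$ in $\R^n\times[t_2-r^\sm,t_2]$ and $\cP^-V\ge-F$ in $\Om\cap Q_{Mr}(z_2)$. Then
$$\inf_{Q_{\vep r}(z_1)}V\le C(\vep)\bigl(V(z_2)+r^\sm F\bigr).$$
\end{lemma}

\begin{proof}
Adding $F(t-t_2+r^\sm)$ to $V$, we may assume $F=0$. Let $a$ be the infimum on the left. In Case II, apply Lemma \ref{lem-bar}, rescaled by $\ell r$, along the curve of Definition \ref{def-domain}. The rescaled speed and duration are at most $\ell^{-2}$.

In Case I, choose $\xi$ with $Q_r(\xi,t_2)\subset\Om\cap Q_{Mr}(z_2)$. At least half of $B_{\vep r}(x_1)$ lies outside $B_{\vep r/2}(\xi)$. Apply Lemma \ref{lem-bar} to the fixed ball $B_{\vep r/2}(\xi)$, first on $[t_1-(\vep r)^\sm,t_1]$ with $b=c(\vep)\vt a$, and then on $[t_1,t_2]$ with $b=0$. We get $V\ge c(\vep)\vt a$ on $B_{\vep r/4}(\xi)\times[t_1,t_2]$. In the same way, the ball $B_{\vep r/8}(x_2)$ and the interval $[t_2-(\vep r)^\sm,t_2]$ give $V(z_2)\ge c(\vep)\vt^2a$. Finally, $\vt\ge2-\sm_1$.
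\end{proof}

Together with Lemma \ref{lem-geo}$(ii)$, this yields the following corollary.

\begin{cor}\label{cor-chain}
Let $z\in\Om$, $Q_r(z)\subset Q_1$ and $\vep\le1/R$. Suppose that $V\ge0$ in $\R^n\times[t-r^\sm,t]$ and $\cP^-V\ge-F$ in $\Om\cap Q_r(z)$. If $z_2\in Q_{r/R}(z)$ and $d(z_2)\ge\vep r$, then
$$\inf_{D_r(z)}V\le\inf_{Q_{\vep r}(A_r(z))}V\le C(\vep)\bigl(V(z_2)+r^\sm F\bigr).$$
\end{cor}

A subsolution which is positive only in a thin boundary layer must be small.

\begin{lemma}\label{lem-thin}
Let $Q_r(z)\subset Q_1$ and $\dt>0$. Suppose that $\cP^+w\le F$ in $\Om\cap Q_r(z)$ and $w\le0$ in $Q_r(z)\setminus\{0<d<\dt r\}$. Then
$$\sup_{Q_{r/\Theta}(z)}w\le C\dt^{\sm_0}\bigl(\|w^+\|^*_{z,r}+r^\sm F\bigr).$$
\end{lemma}

\begin{proof}
We may assume $z=0$, $r=1$, $\|w^+\|^*_{0,1}+F=1$ and $\dt\le\kp/\Theta$. By (V2) and (V1), the function $w_1=\min\{w^+,1\}$ satisfies $\cP^+w_1\le C$ in $B_{1/2}\times(-1,0]$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $B_{1/4}\times[-\frac14,0]$ and to $1$ outside $B_{1/3}\times(-\frac13,0]$. Then $W=(w_1-\chi)^+$ satisfies $\cP^+W\le C$ everywhere.

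It suffices to bound $h=\max W$. If $h>0$, it is attained at some $z'\in\Om$ with $|x'|<\frac13$ and $t'>-\frac13$. Lemma \ref{lem-geo}$(i)$ gives a cylinder $Q_\dt(\xi,t')\subset Q_{\dt/\kp}(z')$ on which $d\ge\dt$, and so $W=0$ there. Apply Lemma \ref{lem-bar}, rescaled by $\dt$, to
$$V=h-W+C(t-t'+\dt^\sm)$$
along the segment from $(\xi,t'-\dt^\sm)$ to $z'$. The rescaled speed is at most $1/\kp$. We obtain $C\dt^\sm=V(z')\ge ch$.
\end{proof}

\subsection{Positivity through iterations}
The two induction hypotheses below are those of De Silva and Savin \cite{DS1}. Step (i) removes the tail from their scheme without losing a factor $\vt$.

\begin{lemma}\label{lem-pos}
There is a structural $\dt_*\in(0,1/R]$ with the following property. Let $z\in\Om$, $Q_r(z)\subset Q_1$ and $w\in\cS(F)$. If
$$w\ge1\ \text{ in }Q_r(z)\cap\{d\ge\dt_*r\},\qquad\|w^-\|_{z,r}+r^\sm F\le\dt_*,$$
then $w(z)\ge0$.
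\end{lemma}

\begin{proof}
Let $z=0$, $r=1$ and $r_k=R^{-k}$. We choose structural $q,\mu\in(0,1)$ and $\dt\le R^{-2}$, in this order, such that for all $k\ge0$
\begin{equation}\label{eq-ind}
w\ge q^k\ \text{ in }Q_{r_k}\cap\{d\ge\dt r_k\},\qquad w\ge-\mu q^k\ \text{ in }Q_{r_k}.
\end{equation}
The lemma follows by letting $k\to\infty$. With $\dt_*=\min\{\dt/R,\mu q\}$, the hypotheses give \eqref{eq-ind} for $k=0,1$. Assume that it holds up to some $k\ge1$.

(i) For each $j<k$, Lemma \ref{lem-geo}$(i)$ gives a ball $B^j\subset B_{r_j}\setminus B_{r_{j+1}}$ of radius $\kp r_j/4$ such that $w\ge q^j$ on $B^j\times[-r_k^\sm,0]$. Let $P_j(x)$ be continuous, with $0\le P_j\le q^j$, equal to $0$ outside $B^j$ and to $q^j$ on the concentric ball of half the radius. Put
$$\hat w=\max\{w,-\mu q^k\}-\sum_{j<k}P_j.$$
The balls $B^j$ are disjoint. Thus $\hat w\ge-\mu q^k$ in $\R^n\times[-r_k^\sm,0]$, and $\hat w=w$ in $Q_{r_k}$.

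We have $w-\hat w=\sum_jP_j-(w+\mu q^k)^-$. For $-r_k^\sm<t\le0$, the function $(w+\mu q^k)^-$ is at most $\mu q^j$ on $B_{r_j}\setminus B_{r_{j+1}}$, and its tail outside $B_1$ is at most $\mu$. Also $F\le\mu$. By (V1),
$$\cP^-\hat w\ge\vt\Bigl(\sum_{j<k}(c-C\mu)q^jr_j^{-\sm}-C\mu\Bigr)\quad\text{in }\Om\cap Q_{r_k/2},$$
where $c,C$ do not depend on $q,\mu,\dt,k$. The sum contains the term $j=0$. Hence $\cP^-\hat w\ge0$ there if $\mu$ is small.

(ii) Let $z'\in Q_{r_{k+1}}$ with $d(z')\ge\dt r_{k+1}$, and put $\rho=R\dt r_k\le r_{k+1}$. Then $Q_\rho(z')\subset Q_{r_k/2}$, $d(z')\ge\rho/R^2$, and $w\ge q^k$ on $D_\rho(z')$. Apply Corollary \ref{cor-chain} to $\hat w+\mu q^k$ in $Q_\rho(z')$. It gives $w(z')+\mu q^k\ge c_1q^k$, with $c_1\in(0,1)$ independent of $q,\mu,\dt$. We take $q=c_1/2$ and $\mu\le q$. Then $w(z')\ge q^{k+1}$.

(iii) Lemma \ref{lem-thin}, applied to $-\hat w$ in $Q_{r_k/2}$, gives $w\ge-C\dt^{\sm_0}\mu q^k$ in $Q_{r_{k+1}}$. We choose $\dt$ so that $C\dt^{\sm_0}\le q$. This proves \eqref{eq-ind} for $k+1$.
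\end{proof}

\section{Doubling Estimate of Nonnegative Solutions}\label{sec-doub}

In this section $0\in\Om$, $v\ge0$ and $v\in\cS(0)$. We put $r_k=R^{-k}$ and
$$m_k=\inf_{D_{r_k}(0)}v,\qquad N_k=\|v\|^*_{0,r_k},\qquad S_0=\|v\|_{0,1},\qquad S_k=\sup_{Q_{r_k}}v\quad(k\ge1).$$
Our aim is to bound $S_k$ by $m_k$.

\subsection{Lower bounds from the tail}
Splitting the tail into annuli, we have
\begin{equation}\label{eq-tail}
\|v\|_{0,r_k}\le C\sum_{j\le k}R^{(j-k)\sm}S_j,\qquad N_k\le CS_k+C\vt\sum_{j<k}R^{(j-k)\sm}S_j.
\end{equation}
The self-improvement in part $(iii)$ below follows an idea of \cite{B,SW}.

\begin{lemma}\label{lem-low}
There are structural $a\in(0,1)$ and $c_2\in(0,\frac18)$ such that, for $k\ge1$ and $\theta=1-c_2\vt$,

$(i)$ $m_k\ge a\,m_{k-1}$;

$(ii)$ $\displaystyle\vt\,r_k^\sm\inf_{-3r_k^\sm\le t\le-2r_k^\sm}\int_{|y|>r_{k-1}}\frac{v(y,t)}{|y|^{n+\sm}}\,dy\le Cm_k$;

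$(iii)$ $\displaystyle\vt\sum_{j<k}(\theta R^\sm)^{j-k}m_j\le Cm_k$.
\end{lemma}

\begin{proof}
Part $(i)$ is Corollary \ref{cor-chain}.

For $(ii)$, let $r=r_k$ and let $b$ be the left-hand side. Take $\xi$ with $Q_{\Theta r}(\xi,0)\subset\Om\cap Q_{r/\kp}$, and put $z_1=(\xi,-2r^\sm)$. Lemma \ref{lem-bar} in $B_{2r}(\xi)\times(-3r^\sm,-2r^\sm]$ gives $v\ge cb$ on $Q_{r/R}(z_1)$. For every $z_2\in D_r(0)$, the points $z_1,z_2$ form a $(\frac{\kp}{2R},\frac{2r}{\kp})$-pair. So $m_k\ge cb$ by Lemma \ref{lem-chain}.

For $(iii)$, let $U_k=\sum_{j<k}R^{j\sm}m_j$. If $j\le k-2$, Lemma \ref{lem-geo}$(i)$ gives a ball of radius $\kp r_j/4$ in $B_{r_j}\setminus B_{r_{j+1}}$ on which $v(\cdot,t)\ge m_j$ for $-3r_k^\sm\le t\le0$. We insert these balls in $(ii)$ and use $(i)$ for $j=k-1$. This gives
$$\vt U_k\le CR^{k\sm}m_k=C(U_{k+1}-U_k).$$
Hence $U_k\le\theta^2U_{k+1}$ if $c_2$ is small. Summation by parts now yields
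$$\sum_{j<k}\theta^{j-k}R^{j\sm}m_j=\theta^{-1}U_k+(\theta^{-1}-1)\sum_{j=1}^{k-1}\theta^{j-k}U_j\le(\theta^{-1}+1)U_k.$$
Multiply by $\vt R^{-k\sm}$ to obtain $(iii)$.
\end{proof}

Part $(ii)$ involves only early times. The next lemma lets us pass to later ones.

\begin{lemma}\label{lem-mass}
There is a structural $\nu>0$ such that, for $1\le j<k$ and $-3r_k^\sm\le t'\le t\le0$,
$$\int_{B_{r_j}}\bigl(v(y,t)-v(y,t')\bigr)^+\,dy\le CR^{-\nu(k-j)}r_j^nN_{j-1}.$$
\end{lemma}

\begin{proof}
Let $\rho=\sqrt{r_jr_k}\ge\Theta r_k$. Where $d(y,t)=0$, the integrand vanishes. Where $d(y,t)\ge\rho$, Theorem \ref{thm-int} in $Q_\rho(y,t)$ bounds it by $C(r_k/\rho)^{\alpha_0}N_{j-1}$. It is at most $N_{j-1}$ on the remaining set
$$E=\{y\in B_{r_j}:0<d(y,t)<\rho\}.$$

Every cube of side $h\in[4\rho/\kp,2r_j]$ contains a ball of radius $\kp h/4$ which misses $E$. This is clear if the concentric ball of radius $h/4$ misses $E$. Otherwise, apply Lemma \ref{lem-geo}$(i)$ with radius $h/4$ at a point of $E$ in that ball. So if the cube is divided into $p^n$ equal cubes, where $p$ is a fixed integer larger than $4\sqrt n/\kp$, then one of them misses $E$. Starting from $[-r_j,r_j]^n$ and repeating the division, we get $|E|\le C(\rho/r_j)^cr_j^n$.
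\end{proof}

\subsection{Doubling estimate through iterations}
With $a$ as in Lemma \ref{lem-low}, set
$$\pi_l=(a/2)^l+\vt R^{-l\sm},\qquad E_k=\sum_{j<k}\pi_{k-j}S_j.$$

\begin{lemma}\label{lem-rec}
For each $\eta>0$ there are $k(\eta)$ and $C(\eta)$ such that
$$S_k\le C(\eta)\,m_k+\eta E_k+C\vt R^{-k\sm}S_0\qquad\text{for }k\ge k(\eta).$$
\end{lemma}

\begin{proof}
Let $J$ be a large integer and $k\ge2J+2$. By the pigeonhole principle there is an $i$ with
\begin{equation}\label{eq-pig}
k-2J\le i\le k-J,\qquad\pi_{k-i+1}S_{i-1}\le E_k/J.
\end{equation}
Put $r=r_k$, $\rho=r_i$, $t_0=-2r^\sm$, and
$$H=\sup_{B_\rho}v(\cdot,t_0),\qquad\Phi=\sup_{t_0\le t\le0}\int_{|y|>\rho}\frac{v(y,t)}{|y|^{n+\sm}}\,dy.$$

(i) We first show that
\begin{equation}\label{eq-slab}
S_k\le H+CE_k/J+C\vt r^\sm\Phi.
\end{equation}
Fix a structural integer $p\ge2$ with $R^{-\sm_0p}\le a/2$. Let $h=(r/\rho)^\sm$ and $f(x)=\min\{|x|^2+h,5\}^p$. For $|x|,|y|<1$, Taylor's formula gives
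$$\Delta_yf(x)\le C(|x|^2+h)^{p-1}|y|^2+C|y|^4.$$
Since $f$ is bounded, it follows that $\cM^+f\le Cf/h+C\vt$ in $B_1$. Therefore, for suitable structural $C',C''$, the function
$$\psi(x,t)=e^{C'(t-t_0)/r^\sm}f(x/\rho)+C''\vt\,\frac{t-t_0}{\rho^\sm}$$
satisfies $\cP^+\psi\ge0$ in $B_\rho\times(t_0,0]$. For $t\ge t_0$ it is nonnegative, and at least $1$ when $|x|\ge\rho$. In $Q_r$ it is at most $C(h^p+\vt h)\le C\pi_{k-i+1}$.

By (V2) and (V1), $v_1=\min\{v,S_{i-1}\}$ satisfies $\cP^+v_1\le C\vt\Phi$ in $B_\rho\times(t_0,0]$. Since $\psi$ is smooth there, it can be used as a test function, and we obtain
$$v_1\le H+S_{i-1}\psi+C\vt\Phi\,(t-t_0)\quad\text{in }B_\rho\times(t_0,0].$$
Together with \eqref{eq-pig}, this gives \eqref{eq-slab}.

(ii) Next we estimate $\Phi$. Let $t\in[t_0,0]$ and $t'\in[-3r^\sm,t_0]$. On each annulus $B_{r_j}\setminus B_{r_{j+1}}$ with $1\le j<i$, we replace $v(\cdot,t)$ by $v(\cdot,t')$ using Lemma \ref{lem-mass}. The integral outside $B_{r_1}$ is at most $CS_0$. Taking the infimum over $t'$ and using Lemma \ref{lem-low}$(ii)$, we find
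$$\vt r^\sm\Phi\le Cm_k+C\sum_{1\le j<i}R^{-\nu(k-j)}\,\vt R^{(j-k)\sm}N_{j-1}+C\vt r^\sm S_0.$$
By \eqref{eq-tail}, $\vt R^{(j-k)\sm}N_{j-1}\le CE_k$. Hence
\begin{equation}\label{eq-far}
\vt r^\sm\Phi\le Cm_k+CR^{-\nu J}E_k+C\vt R^{-k\sm}S_0.
\end{equation}

(iii) Finally we estimate $H$. Let $z'=(x',t_0)\in\Om$ with $|x'|<\rho$, and let $\dt\le1/R$. Let $H'$ be the supremum of $v$ on $Q_r(z')\cap\{d\ge\dt r\}$. Lemma \ref{lem-thin}, applied to $v-H'$, gives
$$v(z')\le H'+C\dt^{\sm_0}N_{i-1}.$$
For $z_1$ in that set, Theorem \ref{thm-int} in $Q_{\dt r}(z_1)$ gives
$$v(z_1)\le\inf_{Q_{\dt^2r}(z_1)}v+C\dt^{\alpha_0}N_{i-1}.$$
Every $z_2\in D_r(0)$ is later than $z_1$ by at least $r^\sm$, and $(z_1,z_2)$ is a $(\frac{\dt^2r}{\Theta\rho},\Theta\rho)$-pair. By Lemma \ref{lem-chain}, the last infimum is at most $C(\dt,J)m_k$. Moreover, $N_{i-1}\le C(J)E_k$ by \eqref{eq-tail}. Thus
\begin{equation}\label{eq-bot}
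H\le C(\dt,J)\,m_k+C(J)(\dt^{\sm_0}+\dt^{\alpha_0})E_k.
\end{equation}

Insert \eqref{eq-far} and \eqref{eq-bot} in \eqref{eq-slab}. Choose first $J$ large and then $\dt$ small.
\end{proof}

\begin{thm}\label{thm-doub}
Let $m_0>0$ and $\Gm=S_0/m_0$. Let $\theta\in[\frac34,1)$ be any number for which Lemma \ref{lem-low}$(iii)$ holds with a structural constant. Then
$$S_k\le C(1+\Gm\theta^k)\,m_k\qquad\text{for all }k\ge0.$$
\end{thm}

\begin{proof}
Parts $(i)$ and $(iii)$ of Lemma \ref{lem-low} give
$$\sum_{j<k}\pi_{k-j}\theta^{j-k}m_j\le C_1m_k,\qquad\vt R^{-k\sm}S_0\le C\,\Gm\theta^km_k.$$
Take $\eta=1/(2C_1)$. We prove $S_k\le A(1+\Gm\theta^k)m_k$ by induction, for a large structural $A$. For $k<k(\eta)$ it follows from $S_k\le S_0\le\Gm a^{-k}m_k$. If $k\ge k(\eta)$ and the bound holds for all $j<k$, then $E_k\le C_1A(1+\Gm\theta^k)m_k$. Lemma \ref{lem-rec} now gives
$$S_k\le\bigl(C(\eta)+C+A/2\bigr)(1+\Gm\theta^k)\,m_k,$$
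which closes the induction.
\end{proof}

\section{Boundary Regularity Theory}\label{sec-reg}

In the next three theorems, $u$ and $v$ satisfy \eqref{eq-pair}, and $\vep,\fm,\Om_\vep$ are as in \eqref{eq-ref}. We put $\bar r=\vep/\Theta$.

\subsection{Boundary Harnack inequality}

\begin{thm}\label{thm-bh}
Let $\Om$ satisfy the corkscrew and chain conditions, and let $\sm\in[\sm_0,2)$. Then
$$|u|\le C\,\frac{\|u\|+F}{\fm}\,v\quad\text{in }\Om_\vep,$$
where $C$ depends only on $n,\lambda,\Lambda,\sm_0,M,\ell$ and $\vep$. Without the chain condition, the estimate holds for $\sm\le\sm_1<2$, with $C$ depending on $\sm_1$ in place of $\ell$.
\end{thm}

\begin{proof}
Let $z\in\Om_\vep$ and $\dt\in(0,1)$. If $z_2\in Q_{\bar r}(z)$ and $d(z_2)\ge\dt\bar r$, then $t_2-t_*\ge\bar r^\sm$, so $(z_*,z_2)$ is a $(\dt\bar r/2,2)$-pair. Since $Q_{2M}(z_2)\subset Q_R$, Lemma \ref{lem-chain} gives
\begin{equation}\label{eq-core}
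v\ge c(\vep,\dt)\,\fm\quad\text{in }Q_{\bar r}(z)\cap\{d\ge\dt\bar r\}.
\end{equation}
In particular, $v>0$ in $\Om\cap Q_{\bar r}(z)$. We may assume $\|u\|+F>0$. Put
$$w=\frac{2v}{c(\vep,\dt_*)\,\fm}\pm\frac{\eta\,u}{\|u\|+F}.$$
Then $w\in\cS(\eta)$, $\|w^-\|_{z,\bar r}\le C\eta$, and $w\ge2-\eta$ in $Q_{\bar r}(z)\cap\{d\ge\dt_*\bar r\}$. For a small structural $\eta$, Lemma \ref{lem-pos} gives $w(z)\ge0$ for both signs.
\end{proof}

\subsection{Backward Harnack inequality}

\begin{thm}\label{thm-back}
Let $\Om$ satisfy the corkscrew and chain conditions, and let $\sm\in[\sm_0,2)$. Let $z\in\Om_\vep$, $0<r\le\bar r$ and $\dt\in(0,1)$. Then, for every $z'\in Q_r(z)$ with $d(z')\ge\dt r$,
$$\sup_{Q_r(z)}v\le C\Bigl(1+r^{c(2-\sm)}\,\frac{\|v\|}{\fm}\Bigr)v(z').$$
Here $c>0$ depends only on $n,\lambda,\Lambda,\sm_0,M,\ell$, and $C$ depends also on $\vep,\dt$. Without the chain condition, the estimate holds for $\sm\le\sm_1<2$, with $\sm_1$ in place of $\ell$.
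\end{thm}

\begin{proof}
For $r>\bar r/R$, the estimate follows from \eqref{eq-core}. Otherwise, choose $k\ge0$ with $R^{-k-2}<r/\bar r\le R^{-k-1}$. Map $Q_{\bar r}(z)$ onto $Q_1$ and use the notation of Section \ref{sec-doub}. By \eqref{eq-core},
\begin{equation}\label{eq-gamma}
m_0\ge c(\vep)\,\fm,\qquad\Gm\le C(\vep)\,\|v\|/\fm.
\end{equation}
The supremum in question is at most $S_k$, and $m_k\le C(\dt)v(z')$ by Corollary \ref{cor-chain}. Now apply Theorem \ref{thm-doub} with $\theta=1-c_2\vt$, and note that $\theta^k\le C(r/\bar r)^{c\vt}$.
\end{proof}

\subsection{H\"older estimates}
For the quotient we need Lemma \ref{lem-low}$(iii)$ without the factor $\vt$.

\begin{lemma}\label{lem-growth}
There is $L_0\in(0,\frac12]$, depending only on $n,\lambda,\Lambda,\sm_0$, with the following property. Suppose that we are in Case I, or that $\Om$ is given by \eqref{eq-lip} with $L\le L_0$, where we take the $M$ and $\ell$ corresponding to $L=1$. Then, in the notation of Section \ref{sec-doub}, there are structural $\theta\in[\frac34,1)$ and $C$ such that
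\begin{equation}\label{eq-growth}
\sum_{j\le k}(\theta R^\sm)^{j-k}m_j\le Cm_k\qquad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
In Case I this follows from Lemma \ref{lem-low}$(iii)$, with $\theta=1-c_2(2-\sm_1)$. So let $\Om$ be given by \eqref{eq-lip}. We may assume $\sm\ge7/4$.

Let $l\ge2$, $\rho=r_{k+2}$, $h=r_{k+l+1}$, and suppose that $4L\le h/\rho=R^{1-l}$. A point $z_2\in D_{r_{k+l}}(0)$ lies at height at least $h$ above the graph of $g$. During $[t_2-\rho^\sm,t_2]$, slide a ball of radius $\rho$ so that its center moves from $x_2+3\rho e_n$ to $x_2+(\rho-h/2)e_n$. Under this ball, $g$ differs from its value at $z_2$ by at most $2L\rho\le h/2$. So the ball stays in $\Om$.

The initial ball lies in $Q_{r_{k+1}}\cap\{d\ge\rho/2\}$, where $v\ge cm_k$ by Corollary \ref{cor-chain}. Lemma \ref{lem-bar} with the exponent $5/4$ gives $v(z_2)\ge c(h/\rho)^{5/4}m_k$. Thus $m_{k+l}\ge cR^{-5l/4}m_k$, with $c$ independent of $l$.

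Fix $l$ so that $cR^{-5l/4}\ge R^{-3l/2}$, and let $L_0=R^{1-l}/4$. Using also Lemma \ref{lem-low}$(i)$, we get $m_j\le CR^{3(k-j)/2}m_k$ for $j\le k$. This gives \eqref{eq-growth} with $\theta=\max\{\frac34,R^{-1/8}\}$.
\end{proof}

\begin{thm}\label{thm-holder}
Assume one of the following:

$(a)$ $\Om$ satisfies the corkscrew condition and $\sm_0\le\sm\le\sm_1<2$;

$(b)$ $\Om$ is given by \eqref{eq-lip} with $L\le L_0$, $M=8$, and $\sm_0\le\sm<2$.

\noindent Then, for $z\in\Om_\vep$ and $0<r\le\bar r$,
$$\osc_{\Om\cap Q_r(z)}\frac uv\le C\,r^\alpha\,\frac{(\|u\|+F)\,\|v\|}{\fm^2}.$$
The exponent $\alpha>0$ depends only on $n,\lambda,\Lambda,\sm_0$, and in case $(a)$ also on $M,\sm_1$. The constant $C$ depends in addition on $\vep$.
\end{thm}

\begin{proof}
(i) Map $Q_{\bar r}(z)$ onto $Q_1$, and keep the letter $F$ for the rescaled constant. Apply Theorem \ref{thm-bh} with $\bar r$ in place of $\vep$, and recall \eqref{eq-gamma}. This gives a number $K$, equal to $C(\vep)(\|u\|+F)/\fm$ in the original variables, such that
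$$|u|\le Kv\ \text{ in }Q_1,\qquad\|u\|_{0,1}+F\le Km_0.$$
We may assume $K>0$. Take $\theta$ from Lemma \ref{lem-growth}, and let $k_0\ge0$ be the least integer with $\Gm\theta^{k_0}\le1$. By \eqref{eq-tail}, Theorem \ref{thm-doub} and \eqref{eq-growth},
\begin{equation}\label{eq-good}
\|v\|_{0,r_k}\le Cm_k\quad(k\ge k_0),\qquad R^{(j-k)\sm}m_j\le C\theta^{k-j}m_k\quad(j\le k).
\end{equation}

We shall choose a structural $\tau\in(0,\frac12]$ and a structural integer $l\ge3$ with $\theta^l\le\frac14$. Put $k_i=k_0+il$ and $\omega_i=2K(1-\tau)^i$. We construct nested intervals $[p_i,q_i]$ of length $\omega_i$ such that
$$p_iv\le u\le q_iv\quad\text{in }Q_{r_{k_i}},$$
starting from $[-K,K]$. The constants in (ii) and (iii) do not depend on $\tau$ or $l$.

(ii) Suppose that the intervals have been found up to the index $i$. Let $w$ be either $u-p_iv$ or $q_iv-u$. Then $0\le w\le\omega_iv$ in $Q_{r_{k_i}}$. For the same times and $|y|\ge r_{k_i}$, we have
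$$|w|\le e:=\sum_{j=0}^i2\omega_j\,v\,\chi_{\{|y|\ge r_{k_j}\}}+|u|\,\chi_{\{|y|\ge1\}}.$$
Let $k=k_{i+1}-2$, $s=r_k$ and $Y=\omega_im_k$. By \eqref{eq-good} and $\omega_j\le2^{i-j}\omega_i$,
$$\rT(e;0,s)+s^\sm F\le C\sum_{j=0}^i\omega_j\,\theta^{l(i+1-j)}m_k\le C\theta^lY.$$
Consequently,
\begin{equation}\label{eq-w}
\|w\|_{0,s}\le CY,\qquad\|w^-\|_{0,s}+s^\sm F\le C\theta^lY.
\end{equation}

(iii) The two choices of $w$ add up to $\omega_iv$, which is at least $Y$ at $A_s(0)$. Take the one with $w(A_s(0))\ge Y/2$. By Theorem \ref{thm-int} and \eqref{eq-w}, $w\ge Y/4$ in $Q_{cs}(A_s(0))$. Since $w^-=0$ in $Q_{Rs}$, rule (V1) gives $\cP^-w^+\ge-C\theta^lYs^{-\sm}$ in $\Om\cap Q_s$. For $l$ large, Corollary \ref{cor-chain} then yields
$$w\ge c_3Y\quad\text{in }Q_{s/R}\cap\{d\ge\dt_*s/R^2\}.$$
Put $W=2(w-\tau\omega_iv)/(c_3Y)$. By \eqref{eq-good}, $W\ge1$ on this set if $\tau$ is small. By \eqref{eq-good} and \eqref{eq-w}, $W\in\cS(F')$ for some $F'$ with
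$$\|W^-\|_{0,s}+s^\sm F'\le C(\theta^l+\tau).$$
Hence, for $l$ large and $\tau$ small, Lemma \ref{lem-pos} applies with radius $s/R^2$ at every point of $\Om\cap Q_{s/R^2}$. It gives $w\ge\tau\omega_iv$ in $Q_{s/R^2}=Q_{r_{k_{i+1}}}$. We can therefore move one endpoint of $[p_i,q_i]$ inward by $\tau\omega_i$. This completes the construction.

(iv) Write $(1-\tau)^{1/l}=\theta^\beta$, where $\beta\in(0,1]$. Since $\theta^{-k_0}\le2\Gm$, we obtain for all $k\ge0$
$$\osc_{\Om\cap Q_{r_k}}\frac uv\le4K\theta^{\beta(k-k_0)}\le8K\,\Gm\,\theta^{\beta k}.$$
In view of \eqref{eq-gamma}, this is the assertion with $R^{-\alpha}=\theta^\beta$.
\end{proof}

\subsection{Failure of uniform continuity in narrow cones}
The smallness of $L$ in Theorem \ref{thm-holder}$(b)$ cannot be dropped, even for stationary solutions of the fractional heat equation. In a narrow cone, harmonic functions vanish faster than $|x|^2$, while positive solutions of order $\sm<2$ cannot. This discrepancy was studied for homogeneous solutions in \cite{TTV}.

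\begin{thm}\label{thm-cone}
Let $n\ge2$. There are $L,c>0$ depending only on $n$ such that the following holds for $\cC=\{x_n>L|x'|\}$. For every $\sm\in[1,2)$ there are continuous functions $0\le u_\sm\le v_\sm\le1$ on $\R^n$ which vanish in $B_1\setminus\cC$ and solve $(-\Delta)^{\sm/2}w=0$ in $\cC\cap B_1$. Near each point $se_n$ with $0<s<1$, the functions $v_\sm$ have a positive lower bound independent of $\sm$. Nevertheless,
$$\liminf_{\sm\to2}\ \osc_{\cC\cap B_r}\frac{u_\sm}{v_\sm}\ge c\qquad\text{for every }r\in(0,1).$$
\end{thm}

\begin{proof}
Let $X$ be the stable process generated by $\cL$ with $k\equiv1$. Its L\'evy density is $2\vt|y|^{-n-\sm}$. Let $\tau_r$ be its exit time from $\cC\cap B_r$. Put
$$g_1=\min\{1,(|x|-2)^+\},\qquad g_2=\min\{1,g_1+\operatorname{dist}(x,\R^n\setminus\cC)\},$$
and let $u(x)=\mathbb E_xg_1(X_{\tau_1})$ and $v(x)=\mathbb E_xg_2(X_{\tau_1})$. These functions solve the Dirichlet problem in $\cC\cap B_1$, and they are continuous because this set is convex. All constants below are independent of $\sm$.

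We have $\cL\cos(x_1/h)=-c_\sm h^{-\sm}\cos(x_1/h)$ with $c_\sm\ge c(n)$. By Dynkin's formula, the mean exit time from $\{|x_1|<h\}$ is therefore at most $C(n)h^\sm$. So $\mathbb E_x\tau_r\le C(n)(r/L)^\sm$. The Ikeda--Watanabe formula \cite{IW} says that, for a Borel set $E$ at positive distance from $\cC\cap B_r$,
$$\mathbb P_x(X_{\tau_r}\in E)=\mathbb E_x\int_0^{\tau_r}\int_E\frac{2\vt\,dy}{|y-X_t|^{n+\sm}}\,dt.$$
It gives
\begin{equation}\label{eq-u}
c\,\vt\,\mathbb E_x\tau_1\le u(x)\le C\vt\,\mathbb E_x\tau_1\le C\vt\quad\text{in }\cC\cap B_1.
\end{equation}

Slide a ball of radius $s/(2L+2)$ along the axis from $2e_n$ to $se_n$. At the points it covers outside $B_1$, we have $v\ge c_4:=1/(4L+4)$. By (V2), $\min\{v,c_4\}$ is a supersolution in the whole tube. Lemma \ref{lem-bar} gives $v\ge c(s,L)$ on $B_{s/(4L+4)}(se_n)$. By \eqref{eq-u}, it follows that $(u/v)(se_n)\to0$ as $\sm\to2$, for each fixed $s$.

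Now let $P_r(x)=\mathbb P_x(|X_{\tau_r}|\ge r)$, so that $v\le P_1$. Apply Dynkin's formula to a smooth function equal to $0$ in $B_{2r}$ and to $1$ outside $B_{4r}$. This gives
$$\sup_{B_{2r}}P_{4r}\le C(n)\,r^{-\sm}\sup_y\mathbb E_y\tau_{4r}\le C(n)/L.$$
Fix $L\ge1$ so that this is at most $4^{-3}$. For $|x|<r\le\frac14$, the strong Markov property and the Ikeda--Watanabe formula give
$$P_{4r}(x)\le\mathbb P_x(|X_{\tau_r}|\ge2r)+4^{-3}P_r(x)\le C\vt r^{-2}\,\mathbb E_x\tau_1+4^{-3}P_r(x).$$
Iterating over $r=4^{-j}>|x|$ and using \eqref{eq-u}, we obtain
$$v(x)\le Cu(x)+C|x|^3\quad\text{in }\cC\cap B_1.$$
For small $s$, the set $\cC\cap B_1$ contains $B_{s/(L+1)}(se_n)$. By scaling and \eqref{eq-u}, $u(se_n)/s^3\to\infty$ as $s\to0$, for each fixed $\sm$. Hence
$$\liminf_{s\to0}\,(u/v)(se_n)\ge1/C\qquad\text{for every }\sm\in[1,2).$$
Comparing this with the value of $u/v$ at $\frac r2e_n$ completes the proof.
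\end{proof}

After a dilation by $R$, these functions satisfy \eqref{eq-pair} in the Lipschitz cylinder $\cC\times\R$ with $F=0$, and $\|u\|$, $\|v\|$ and $1/\fm$ are bounded independently of $\sm$. Thus Theorems \ref{thm-bh} and \ref{thm-back} apply to them uniformly, although their quotients have no common modulus of continuity.

\end{document}
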